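\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dz}[1]{\|#1\|_{\ZZ}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{center}
{\Large\bf Level density at fine energy resolution for one-dimensional
vertex models related to Haldane-Shastry like spin chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract}

Banerjee and Basu-Mallick have shown that one-dimensional vertex models with
polynomial dispersion relations have an asymptotically Gaussian level density, in
energy windows comparable with the standard deviation. Here we determine how narrow
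the windows can be. For every smooth dispersion relation, polynomial or not, and
throughout the bulk of the spectrum, we prove that the Gaussian law holds at a given
polynomially fine resolution if and only if an explicit Diophantine quantity
diverges. For a polynomial of degree $\chi$ on $N$ sites, the standard deviation is of
order $N^{\chi+1/2}$. We find that the law always fails in windows of width
$O(N^{-\chi^2/2})$, and that for random coefficients it holds in probability on all
larger scales. We also obtain the asymptotic number of distinct levels for arbitrary
real coefficients. Finally, the distance of the cumulative level density from the
error function is shown to be of exact order $1/N$, with an explicit constant, except
when the leading part of the polynomial is independent of the site. In that case the
exact order is $N^{-1/2}$.

\bigskip
\noindent PACS No.: 02.30.Ik, 02.50.Cw, 75.10.Pq

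\bigskip
\noindent Keywords: Haldane-Shastry spin chain, vertex model, level density, local
limit theorem, Diophantine approximation

\newpage

\section{Introduction}

Among quantum integrable spin chains, those with inverse square exchange are unusual
in that the whole spectrum is known for a finite number $N$ of sites. The standard
examples are the Haldane-Shastry (HS) chain \cite{Ha88,Sh88}, the Polychronakos-Frahm
(PF) chain \cite{Po93,Fr93} and the Frahm-Inozemtsev (FI) chain \cite{FI94,BFGR10}.
Their ferromagnetic $su(m)$ Hamiltonians have the form
$\sum_{j<k}J_{jk}(1-P_{jk})$, where $P_{jk}$ exchanges two spins with $m\ge2$ states.
Their levels are labelled by motifs, which also label a family of irreducible
representations of the Yangian $Y(sl_m)$ \cite{HHBP92,KKN97}.

These spectra, including multiplicities, are those of classical one-dimensional
vertex models \cite{BBH10}. A state of such a model is a path
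$\vec s=(s_1,\dots,s_N)\in\{1,\dots,m\}^N$, and its energy is
\begin{equation}
E(\vec s)=\sum_{j=1}^{N-1}\cE_N(j)\,\delta_j,\qquad
\delta_j=\delta(s_j,s_{j+1})=
\begin{cases}1,& s_{j+1}>s_j,\\ 0,& s_{j+1}\le s_j.\end{cases}
\label{a1}
\end{equation}
The dispersion relation $\cE_N(j)$ equals $j(N-j)$ for the HS chain, $j$ for the PF
chain, and $j(\alpha+j-1)$ with $\alpha>0$ for the FI chain. Any other real function
$\cE_N$ also defines a Yangian invariant spin Hamiltonian with spectrum \eqref{a1}.
All results below therefore apply both to the vertex model and to the spin chain.

Enciso, Finkel and Gonz\'alez-L\'opez \cite{EFG10} proved that the level densities of
the three standard chains are asymptotically Gaussian. Banerjee and Basu-Mallick
\cite{BB12} extended this to every fixed nonzero real polynomial $\cE_N(j)$ in $N$ and
$j$. Both are theorems on weak convergence. They count the states in windows whose
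width is comparable with the standard deviation $\sigma$, at distance $O(\sigma)$
from the mean $\mu$. Later work on these models includes the calculation of free
energies \cite{EFG12}, and the proof by Finkel and Gonz\'alez-L\'opez \cite{FG15} that
a polynomial dispersion relation produces only polynomially many distinct levels.

More is known from probability theory. Since the $\delta_j$ are one-dependent, the
Berry-Esseen bound of Ref.~\cite{CS04} gives the rate $O(N^{-1/2})$ in the theorem of
Ref.~\cite{BB12}. Local limit theorems and Edgeworth expansions are available for
inhomogeneous and locally stationary Markov chains \cite{DS23,DH23,HW26}. These local
theorems concern windows of the size of one summand, which here is $\sigma N^{-1/2}$.
For independent summands, Diophantine conditions are known to be sufficient for
better approximations \cite{Br05,KS12}. In particular, Klartag and Sodin \cite{KS12}
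obtained the bound $O(1/N)$ for suitably weighted sums.

It is natural to ask at which energy scale the Gaussian law really breaks down. We
answer this question for all dispersion relations of the form
\begin{equation}
\cE_N(j)=\ep\, g_N(j/N),\qquad \max_{[0,1]}|g_N|=1,\qquad
\sup_N\max_{[0,1]}|g_N^{(k)}|<\infty\quad(k\ge1),
\label{a2}
\end{equation}
where the energy unit $\ep>0$ may depend on $N$. We call them \emph{smooth}. Since
all norms on a finite dimensional space are equivalent, this class contains all
nonzero polynomials in $j$ of bounded degree, with arbitrary $N$-dependent real
coefficients. Let $\dz{x}$ be the distance from $x$ to the nearest integer, and put
\begin{equation}
\Lambda^2=\min_{t\ge1/(2\ep)}
\Big[\,t^2\Delta^2+\sum_{j=1}^{N-1}\dz{t\,\cE_N(j)}^2\Big].
\label{a3}
\end{equation}
This quantity is a variant of the least common denominator of Rudelson and Vershynin
\cite{RV08}. Our main result concerns widths $\sigma N^{-A}\le\Delta\le\sigma$, with
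any fixed $A$. It says that the Gaussian law holds in windows of width $\Delta$
\emph{if and only if} $\Lambda\to\infty$, and that the same criterion applies at every
finite temperature. The choice $\Delta=\sigma$ at infinite temperature gives back the
theorem of Ref.~\cite{BB12}. The criterion is exact because, whenever the sum in
\eqref{a3} is small, the integers nearest to $t\cE_N(j)$ are the values of a single
polynomial of bounded degree.

The article is arranged as follows. In Sec.~2 we recall the transfer matrix and derive
two estimates from it. Sec.~3 contains the precise form of the criterion and its
proof. In Sec.~4 we use it to find the finest resolution for polynomial dispersion
relations with integer, random and algebraic coefficients. In Sec.~5 we pass to
individual levels and find their asymptotic number. In Sec.~6 we obtain the exact rate
of convergence of the cumulative level density, and compare it with the numerical
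data of Ref.~\cite{BB12}. Sec.~7 contains some concluding remarks.

\section{Transfer matrix estimates for slowly varying weights}

In this section we adapt the transfer matrix method of Refs.~\cite{EFG10,EFG12} to
complex weights, keeping track of the errors. Throughout the article $m$ is fixed and
$N$ is large. The letters $c,C$ denote positive constants which may change from line to
line. They may depend on $m$, on the bounds in \eqref{a2} and on parameters declared
to be fixed, but not on $N$. We write $x\asymp y$ for $cy\le x\le Cy$, and $x\sim y$ for
$x/y\to1$. Sums and products over $j$ run from $1$ to $N-1$ unless stated otherwise.
For $\theta\in\RR^{N-1}$ we put
\[
\|\theta\|^2=\sum_j\theta_j^2,\qquad \|\theta\|_\infty=\max_j|\theta_j|,\qquad
S(\theta)=\sum_j\dz{\theta_j}^2 .
\]

Let $a_j=\cE_N(j)$. The mean and variance of \eqref{a1} were computed for arbitrary
$a_j$ in Ref.~\cite{EFG10}. After a rearrangement they read
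\begin{equation}
\begin{split}
\mu&=\frac{m-1}{2m}\sum_j a_j,\\
\sigma^2&=\frac{1-m^{-2}}{12}
\Big[\|a\|^2+a_1^2+a_{N-1}^2+\sum_{j=1}^{N-2}(a_{j+1}-a_j)^2\Big].
\end{split}
\label{b1}
\end{equation}
For a smooth dispersion relation it follows that $\sigma\asymp\|a\|\asymp\ep\sqrt N$
and $\sigma^2\le N\ep^2$.

Let $u(n,n')\in\{0,\dots,m-1\}$ be the residue of $n-n'$ modulo $m$. Then
\begin{equation}
m\,\delta(n,n')=u(n,n')+n'-n .
\label{b2}
\end{equation}
This is the familiar relation between descents and the carries of addition in base
$m$ \cite{BDF10}. The numbers $u_j=u(s_j,s_{j+1})$ can be prescribed freely. Summation
by parts gives, for any real sequence $p_j$,
\begin{equation}
\Big|\sum_jp_j\delta_j-\frac1m\sum_jp_ju_j\Big|
\le|p_1|+|p_{N-1}|+\sum_{j=1}^{N-2}|p_{j+1}-p_j| .
\label{b3}
\end{equation}
In particular, the edges of the spectrum are
\begin{equation}
E_\pm=\mu\pm\frac{m-1}{2m}\sum_j|a_j|+O(\ep).
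\label{b4}
\end{equation}

For complex $z_1,\dots,z_{N-1}$ define $Z(z)=m^{-N}\sum_{\vec s}\exp(\sum_jz_j\delta_j)$.
By \eqref{b2}, the transfer matrix with entries $m^{-1}e^{\zeta\delta(n,n')}$ equals
$V(-\zeta)W(\zeta)V(\zeta)$, where $V$ is diagonal and
\[
V_{nn}(\zeta)=e^{\zeta(2n-m-1)/(2m)},\qquad W_{nn'}(\zeta)=m^{-1}e^{\zeta u(n,n')/m}.
\]
With $\mathbf e=m^{-1/2}(1,\dots,1)^T$ we therefore have
\begin{equation}
Z(z)=\mathbf e^\dagger V(-z_1)W(z_1)V(z_1-z_2)W(z_2)\cdots W(z_{N-1})V(z_{N-1})\mathbf e .
\label{b5}
\end{equation}
The matrix $W(\zeta)$ is circulant, so it is diagonal in the orthonormal Fourier basis
for every complex $\zeta$. Its eigenvalues are $\lambda(\zeta+2\pi ik)$, $0\le k<m$,
where
\begin{equation}
\lambda(\zeta)=\frac1m\sum_{u=0}^{m-1}e^{u\zeta/m}=e^{\frac{m-1}{2m}\zeta}\,b(\zeta),
\qquad
b(\zeta)=\mathbf e^\dagger V(\zeta)\mathbf e=\frac{\sinh(\zeta/2)}{m\sinh(\zeta/2m)} .
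\label{b6}
\end{equation}
The eigenvector for $k=0$ is $\mathbf e$. The function $\psi=\ln\lambda$ is analytic for
$|{\rm Im}\,\zeta|<2\pi$. For real $x$, the numbers $\psi'(x)$ and $\psi''(x)>0$ are the
mean and variance of $u/m$ under the probabilities $\pi_u\propto e^{ux/m}$.

Now fix $K$ and write $z_j=h_j+2\pi i\theta_j$ with $h_j,\theta_j$ real, where
\begin{equation}
|h_j|\le K,\qquad |h_{j+1}-h_j|\le K/N .
\label{b7}
\end{equation}
Since $\|V(\zeta)\|\le e^{|{\rm Re}\,\zeta|/2}$, the norms of all the factors $V$ in
\eqref{b5} have a product not exceeding $e^{3K/2}$. For $|x|\le K$ and real $y$,
\[
1-\Big|\frac{\lambda(x+2\pi iy)}{\lambda(x)}\Big|^2
\ge2\pi_0\pi_1\Big(1-\cos\frac{2\pi y}m\Big)\ge c\,\dz{y}^2 .
\]
Taking $y=\theta_j+k$, we get $\|W(z_j)\|\le\lambda(h_j)e^{-c\dz{\theta_j}^2}$. Hence,
for every $\theta$,
\begin{equation}
|Z(z)|\le Ce^{-cS(\theta)}\prod_j\lambda(h_j).
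\label{b8}
\end{equation}

Next suppose that $\|\theta\|_\infty\le1/4$, and let $\eta=\max_j|z_{j+1}-z_j|$. For
$0<k<m$,
\[
\Big|\frac{\lambda(z_j+2\pi ik)}{\lambda(z_j)}\Big|
=\frac{|e^{z_j/m}-1|}{|e^{(z_j+2\pi ik)/m}-1|}\le\rho<1 .
\]
Indeed, the two exponentials have the same modulus, and the first makes a strictly
smaller angle with the positive axis. Compactness gives a uniform $\rho$. Define
\[
\mathbf v_{N-1}=\frac{W(z_{N-1})}{\lambda(z_{N-1})}V(z_{N-1})\mathbf e,\qquad
\mathbf v_j=\frac{W(z_j)}{\lambda(z_j)}V(z_j-z_{j+1})\mathbf v_{j+1}.
\]
These vectors are bounded, because $W(z_j)/\lambda(z_j)$ has norm one. Write
$\mathbf v_j=\alpha_j\mathbf e+\mathbf w_j$ with $\mathbf w_j\perp\mathbf e$. From
$V(\zeta)=1+O(|\zeta|)$ and $b(\zeta)=1+O(|\zeta|^2)$ we obtain
\[
\|\mathbf w_j\|\le\rho\|\mathbf w_{j+1}\|+C\eta,\qquad
|\alpha_j-\alpha_{j+1}|\le C\eta^2+C\eta\|\mathbf w_{j+1}\| .
\]
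The first inequality gives $\|\mathbf w_j\|\le C(\rho^{N-j}+\eta)$. Summing the second
then gives $\alpha_1=b(z_{N-1})+O(\eta+N\eta^2)$. Since $b$ is even, \eqref{b5} becomes
\begin{equation}
Z(z)=\big[b(z_1)b(z_{N-1})+O(\eta+N\eta^2+\rho^N)\big]\prod_j\lambda(z_j).
\label{b9}
\end{equation}

Let $\PP_h$ be the probability on paths proportional to $\exp(\sum_jh_j\delta_j)$. Under
$\PP_h$, the characteristic function of $(\delta_j)$ is
$\Phi_h(\theta)=Z(h+2\pi i\theta)/Z(h)$. We apply \eqref{b9} to the denominator and note
that $b\ge1$ on the real axis. Then \eqref{b8} gives our first estimate,
\begin{equation}
|\Phi_h(\theta)|\le Ce^{-cS(\theta)}\qquad\text{for all }\theta .
\label{b10}
\end{equation}
If $\|\theta\|_\infty\le1/4$ and $\theta_{j+1}-\theta_j=O(N^{-3/4})$, we may also apply
\eqref{b9} to the numerator. Expanding $\psi$ gives the second estimate,
\begin{equation}
\begin{split}
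\Phi_h(\theta)={}&\big[1+O(\|\theta\|_\infty+N^{-1/2})\big]\\
&\times\exp\Big\{2\pi i\sum_j\psi'(h_j)\theta_j-2\pi^2\sum_j\psi''(h_j)\theta_j^2
+O(\|\theta\|_\infty\|\theta\|^2)\Big\}.
\end{split}
\label{b11}
\end{equation}

\section{Level density in narrow windows for smooth dispersion relations}

We now formulate the criterion and prove it. Let the dispersion relation be smooth,
and let the inverse temperature $\beta$, of either sign, be such that $\beta\ep$ stays
bounded. Then $h_j=-\beta a_j$ satisfies \eqref{b7} for a fixed $K$, and $\PP_h$ is the
Gibbs distribution. Let $G$ be the Gaussian density with mean and variance
\begin{equation}
\mu_\beta=\sum_ja_j\psi'(h_j),\qquad
\sigma_\beta^2=\sum_ja_j^2\psi''(h_j)\asymp\sigma^2 .
\label{c1}
\end{equation}
By a \emph{resolution} we mean a sequence $\Delta=\Delta_N$ with
$\sigma N^{-A}\le\Delta\le\sigma$ for some fixed $A>0$. We measure the error of the
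Gaussian law at this resolution by
\begin{equation}
\cD=\frac\sigma\Delta\,\sup_{|I|\le\Delta}\Big|\PP_h(E\in I)-\int_IG(x)\,dx\Big| ,
\label{c2}
\end{equation}
where $I$ runs over intervals. The Gaussian mass of a central window is of order
$\Delta/\sigma$, so $\cD$ is a relative error. We say that the Gaussian law holds at
resolution $\Delta$ if $\cD\to0$. For $\beta=0$, $\PP_h(E\in I)$ is the fraction of all
states with energy in $I$. In that case $\mu_0=\mu$ and $\sigma_0=\sigma(1+O(1/N))$, so
using $\sigma$ in place of $\sigma_0$ changes $\cD$ only by $O(1/N)$.

Our aim is to show that, for large $N$,
\begin{align}
\cD&\le C\big(\Lambda^{-1}+N^{-1/2}\big)&&\text{if }\Lambda\ge1,
\label{c3}\\
\cD&\ge c_R>0&&\text{if }\Lambda\le R,\text{ for any fixed }R .
\label{c4}
\end{align}
Together these say that \emph{the Gaussian law holds at resolution $\Delta$ if and only
if $\Lambda\to\infty$.}

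We shall often use the following consequence of the equivalence of norms. If
$p(j)=\sum_{k=0}^dv_k\binom jk$ with $d$ fixed, and $j$ runs from $1$ to a large $M$,
then
\begin{equation}
\begin{gathered}
\max_j|p(j)|\asymp\frac1M\sum_{j=1}^M|p(j)|
\asymp\Big(\frac1M\sum_{j=1}^Mp(j)^2\Big)^{1/2}\asymp\sum_{k=0}^d|v_k|M^k,\\
|p(j+1)-p(j)|\le\frac CM\max_j|p(j)| .
\end{gathered}
\label{c5}
\end{equation}
Let $\cL$ be the lattice of integer valued polynomials of degree at most $d$. These are
the polynomials with all $v_k\in\ZZ$. We identify a polynomial with the vector of its
values at $j=1,\dots,N-1$.

First we describe the frequencies $t$ for which $S(ta)$ is small. Let
$M=\lfloor\sqrt N\rfloor$, and call $M+1$ consecutive sites a block. Suppose that
$|t|\ep\le N^{A+1}$ and fix an integer $d\ge2A+4$. By Taylor's theorem, on every block
$ta_j$ differs from a polynomial of degree at most $d$ by at most
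$CN^{A+1-(d+1)/2}\le1/N$. If $a$ is itself a polynomial, we may instead take for $d$ any
bound on its degree, with no restriction on $t$. We claim that there is $c_0>0$,
depending only on $d$, with the following property. \emph{If
$S=S(ta)\le c_0\sqrt N$, then there is $L\in\cL$ such that $\theta=ta-L$ satisfies}
\begin{equation}
\|\theta\|^2=S,\qquad \|\theta\|_\infty\le\frac{C\sqrt{S+1}}{N^{1/4}},\qquad
|\theta_{j+1}-\theta_j|\le\frac{C\sqrt{S+1}}{N^{3/4}} .
\label{c6}
\end{equation}

To prove this, let $n_j$ be an integer nearest to $ta_j$. Call $j$ good if
$|ta_j-n_j|\le2^{-d-2}$, and bad otherwise. The number of bad sites is
$N_b\le4^{d+2}S$, which is as small a fraction of $M$ as we wish if $c_0$ is small.
Suppose that $d+2$ good sites in one block form an arithmetic progression. The
$(d+1)$-th difference of $n_j$ along it is an integer of modulus at most
$2^{d+1}(2^{-d-2}+1/N)<1$, so it vanishes.

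There are at least $M-1$ disjoint runs of $M$ consecutive sites, and one of them
contains no bad site. On this run $n_j=L(j)$ for some $L\in\cL$. We extend the
equality by induction to all good sites on its right. Let $j$ be good, and assume the
equality at the good sites among the preceding $M$. Consider the progressions
$j,j-l,\dots,j-(d+1)l$ with $1\le l\le M/(d+1)$. A bad site belongs to at most $d+1$ of
them. Since $(d+1)N_b<\lfloor M/(d+1)\rfloor$, one of the progressions is entirely good.
Both $n$ and $L$ have zero $(d+1)$-th difference along it, which forces $n_j=L(j)$. The
same argument works on the left of the run.

It remains to control the bad sites. On any block, $ta-L$ is within $1/N$ of a
polynomial $p$ of degree at most $d$. The sum of $p^2$ over the good sites of the block
is at most $2S+1$. By \eqref{c5},
\[
\max p^2\le\frac CM\big(2S+1+N_b\max p^2\big).
\]
For small $c_0$ the last term can be absorbed, so $\max p^2\le C(S+1)/M$. This and the
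last part of \eqref{c5} give the two inequalities in \eqref{c6}. Decreasing $c_0$ once
more, we get $\|\theta\|_\infty<1/2$, and hence $\|\theta\|^2=S$. This proves the claim.
Note that $L\ne0$ when $|t|\ge1/(2\ep)$, since otherwise $S=t^2\|a\|^2\ge cN$.

We turn to the proof of \eqref{c3}. Put $t_0=\Lambda/(4\Delta)$. Taking $t=1/(2\ep)$ in
\eqref{a3} shows that $\Lambda^2\le N/2$, so $t_0\ep\le N^{A+1}$. Let
\[
\phi(t)=\Phi_h(ta),\qquad \hat G(t)=e^{2\pi it\mu_\beta-2\pi^2t^2\sigma_\beta^2}
\]
be the characteristic functions of $E$ and of $G$. We use Selberg's functions
\cite{Va85}. For every bounded interval $I$ there are continuous integrable functions
$f_-\le1_I\le f_+$, with Fourier transforms supported in $[-t_0,t_0]$ and with
$\int|f_\pm-1_I|=1/t_0$. If $|I|\le\Delta$, these transforms are bounded by
$\Delta+1/t_0\le5\Delta$. Integrating $f_\pm$ against the two distributions and using
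$G\le C/\sigma$, we find
\begin{equation}
\cD\le\frac C\Lambda+5\sigma\int_{-t_0}^{t_0}|\phi(t)-\hat G(t)|\,dt .
\label{c7}
\end{equation}

For $|t|\sigma\le N^{1/8}$, Eq.~\eqref{b11} gives
$\phi=\hat G\,[1+O((1+|t\sigma|^3)N^{-1/2})]$. This range contributes $O(N^{-1/2})$ to
\eqref{c7}. For $N^{1/8}/\sigma\le|t|\le1/(2\ep)$ we have $S(ta)=t^2\|a\|^2$. By
\eqref{b10}, both $\phi$ and $\hat G$ are then $O(e^{-ct^2\sigma^2})$, and the
contribution is smaller than any power of $N$. On the remaining range $\hat G$ is
$O(e^{-cN})$, while \eqref{b10}, \eqref{c6} and $|t|\Delta\le\Lambda/4$ give
\begin{equation}
|\phi(t)|\le Ce^{-cc_0\sqrt N}
+Ce^{c\Lambda^2/16}\sum_{L\in\cL\setminus\{0\}}e^{-c(\|ta-L\|^2+t^2\Delta^2)} .
\label{c8}
\end{equation}
In the next paragraph $c$ keeps the value it has here. The first term is negligible,
because $\sigma t_0$ grows at most like a power of $N$.

The integral over $\RR$ of the term labelled by $L$ is at most
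$C\sigma^{-1}e^{-c\Gamma(L)}$, where
\[
\Gamma(L)=\min_{t\in\RR}\big(\|ta-L\|^2+t^2\Delta^2\big)
=\|L\|^2-\frac{(a\cdot L)^2}{\|a\|^2+\Delta^2}.
\]
This is a positive definite quadratic form in $d+1$ variables. It satisfies
$\Gamma(L)\ge\Lambda^2/4$ for every nonzero $L\in\cL$. Indeed, for $|t|\ge1/(2\ep)$ the
expression being minimized is at least $\Lambda^2$. For smaller $|t|$ it is at least
$(N-1-d)/4\ge\Lambda^2/4$, since $|ta_j|\le1/2$ and $L$ has at most $d$ zeros. By comparing
volumes of balls, the number of $L$ with $\Gamma(L)^{1/2}<(n+1)\Lambda/2$ is at most
$(2n+3)^{d+1}$. Consequently
\begin{equation}
\sum_{L\ne0}e^{-c\Gamma(L)}\le\sum_{n\ge1}(2n+3)^{d+1}e^{-cn^2\Lambda^2/4}
\le Ce^{-c\Lambda^2/4}.
\label{c9}
\end{equation}
The second term of \eqref{c8} thus contributes $O(e^{-3c\Lambda^2/16})$ to \eqref{c7}.
This proves \eqref{c3}.

For the converse, suppose that $\Lambda\le R$ and let $t$ attain the minimum in
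\eqref{a3}. Then $t\Delta\le R$ and $S(ta)\le R^2$, so \eqref{c6} applies. Since $L(j)$
and $\delta_j$ are integers, $\phi(t)=\Phi_h(\theta)$. The vector $\theta$ satisfies the
hypotheses of \eqref{b11}, and therefore
\begin{equation}
|\phi(t)|\ge\tfrac12e^{-CR^2},\qquad\text{whereas}\qquad|\hat G(t)|\le e^{-cN}.
\label{c10}
\end{equation}
For $X\ge1$, divide $[\mu_\beta-X\sigma,\mu_\beta+X\sigma]$ into at most
$3X^2\sigma/\Delta$ cells of length at most $\Delta/X$. The differences between the
Gibbs and Gaussian masses of the cells add up, in modulus, to at most $3X^2\cD$.
Outside the cells the Gaussian mass is $O(X^{-2})$, so the Gibbs mass there is
$O(X^{-2}+X^2\cD)$. On each cell $e^{2\pi itx}$ varies by at most $2\pi R/X$. Hence
\[
|\phi(t)-\hat G(t)|\le C\big(R/X+X^{-2}+X^2\cD\big).
\]
Choosing $X$ large in terms of $R$ and comparing with \eqref{c10}, we obtain
\eqref{c4}. The criterion is now established.

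Since $\Lambda$ does not contain $\beta$, the criterion governs the whole bulk of the
spectrum. If $\Lambda\to\infty$ and $\Delta=o(\ep)$, the Boltzmann factor is
asymptotically constant on a window, and we get
\begin{equation}
\#\{\vec s:\mu_\beta\le E(\vec s)\le\mu_\beta+\Delta\}\sim
\frac{m^N\,b(h_1)\,b(h_{N-1})\,\Delta}{\sqrt{2\pi}\,\sigma_\beta}
\exp\Big(\beta\mu_\beta+\sum_j\psi(h_j)\Big).
\label{c11}
\end{equation}
The function $\psi'(x)$ approaches its limits $0$ and $1-1/m$ with error
$O(e^{-|x|/m})$. By \eqref{b4}, at $\beta=\mp X/\ep$ the energy $\mu_\beta$ is within
$O(N\ep/X+\ep)$ of $E_\pm$, uniformly in $X$. As $\mu_\beta$ is continuous in $\beta$,
Eq.~\eqref{c11} covers the interval $[E_-,E_+]$ apart from an arbitrarily small fixed
fraction at each end.

\section{Finest resolution for polynomial type dispersion relations}

We now estimate $\Lambda$ in the cases of main interest. Because the criterion is
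independent of $\beta$, we may put $\beta=0$ whenever this is convenient.

Suppose first that $g_N$ converges uniformly to a function $g$. By \eqref{a2} and the
Arzel\`a-Ascoli theorem, $g$ is smooth and all derivatives converge as well. Assume
that $g^{(k)}$ does not vanish identically, for some $k\ge1$. We shall show that
\begin{equation}
S(ta)\ge cN\qquad\text{for}\qquad\tfrac12\le t\ep\le(c_1N)^k,
\label{d1}
\end{equation}
with a small constant $c_1>0$. Choose $\gamma>0$ and an interval $I_0\subset(0,1)$ on
which $\gamma\le|g_N^{(k)}|\le2\gamma$ for large $N$. Let
$l=\lfloor c_1N(t\ep)^{-1/k}\rfloor$, so that $1\le l\le2c_1N$. For small $c_1$ there are
at least $cN$ progressions $j,j+l,\dots,j+kl$ inside $NI_0$. Along each of them, the
$k$-th difference of $ta$ equals $t\ep(l/N)^kg_N^{(k)}(x)$ for some $x\in I_0$. Its
modulus lies between $\gamma(c_1/2)^k$ and $2\gamma c_1^k\le1/2$. Each progression
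therefore contains a site with $\dz{ta_j}\ge\gamma(c_1/4)^k$. A site belongs to at most
$k+1$ progressions, and \eqref{d1} follows. We conclude that
\begin{equation}
\Lambda\ge c\min\big(\sqrt N,\;N^k\Delta/\ep\big).
\label{d2}
\end{equation}
For $k=0$ this is immediate from \eqref{a3}. In particular, \emph{if $g$ is not a
polynomial, the Gaussian law holds at resolution $\sigma N^{-A}$ for every $A$.}

Next let $\cE_N(j)$ be a fixed polynomial in $N$ and $j$ of total degree $\chi$, as in
Ref.~\cite{BB12}. Write its homogeneous part of degree $\chi$ as $N^\chi g_\chi(j/N)$.
Then $\ep\asymp N^\chi$, $\sigma\asymp N^{\chi+1/2}$, and $g$ is a multiple of $g_\chi$. By
\eqref{d2}, the Gaussian law holds whenever
\begin{equation}
\Delta/N^{\chi-k}\to\infty,\qquad k=\deg g_\chi .
\label{d3}
\end{equation}
No weaker condition involving only $\chi$ and $k$ is sufficient. For if $\cE_N$ is
homogeneous with integer coefficients, the choice $t=N^{k-\chi}$ gives $S(ta)=0$ and
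$\Lambda\le N^{k-\chi}\Delta$.

There is also a barrier which no choice of coefficients can overcome. Write a
polynomial of degree at most $d$ in $j$ as
\begin{equation}
\cE_N(j)=\sum_{k=0}^df_k\binom jk,\qquad\text{so that}\qquad
E=\sum_{k=0}^df_kQ_k,\quad Q_k=\sum_j\binom jk\delta_j .
\label{d4}
\end{equation}
By \eqref{b1} the integer $Q_k$ has variance $O(N^{2k+1})$. By Chebyshev's inequality,
for at least half of all paths the vector $Q=(Q_0,\dots,Q_d)$ lies in a box with
$O(N^{(d+1)^2/2})$ integer points. Some single level thus carries a fraction at least
$cN^{-(d+1)^2/2}$ of the states. Taking $I$ to be this level, we get
\begin{equation}
\cD\ge c\,\sigma N^{-(d+1)^2/2}/\Delta .
\label{d5}
\end{equation}
With $d=\chi$, this shows that \emph{for a polynomial of total degree $\chi$ the
Gaussian law requires $N^{\chi^2/2}\Delta\to\infty$.}

Let us show that typical coefficients reach this barrier. Let $d=\chi\ge1$. Suppose that
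the $d+1$ coefficients of $g_\chi$ are random with a joint density, and that the terms of
lower total degree are fixed. Let $\Delta=r_N\sigma$, where $r_N\le1$ is deterministic and
$r_NN^{(d+1)^2/2}\to\infty$. Fix $R$. If $\Lambda\le R$, then \eqref{c6} provides
$L\in\cL$ with
\[
\tfrac12\sqrt N\le\|L\|\le CR/r_N,
\]
at distance at most $R$ from the line $\RR a$. For a given $L$, this confines $a$ to a
double cone of solid angle $O((R/\|L\|)^d)$ in the space of polynomials with norm
$\|\cdot\|$. By \eqref{c5}, for $X\ge\frac12\sqrt N$ the number of $L$ with $\|L\|\le X$
is at most
\[
C\prod_{k=0}^d\big(1+XN^{-k-1/2}\big)
\le C\big(X^dN^{-d/2}+X^{d+1}N^{-(d+1)^2/2}\big).
\]
Summing over the $O(\ln N)$ dyadic ranges of $\|L\|$, we find that the total solid angle
of the cones is at most
\begin{equation}
C_R\big(N^{-d/2}\ln N+r_N^{-1}N^{-(d+1)^2/2}\big)\longrightarrow0 .
\label{d6}
\end{equation}
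Write $a_j=N^dp(j/N)$. By \eqref{c5}, $N^{-d-1/2}\|a\|$ is comparable, uniformly in $N$,
with a fixed norm of the coefficients of $p$. Inside any fixed ball, the set of $p$ with
$\Lambda\le R$ therefore has Lebesgue measure tending to zero. Now $p$ differs from
$g_\chi$ by a deterministic translation of size $O(1/N)$, and $g_\chi$ has a density. So
the probability of $\Lambda\le R$ tends to zero. By \eqref{c3}, \emph{for random
coefficients $\cD\to0$ in probability as soon as $N^{\chi^2/2}\Delta\to\infty$.}

Finally we consider specific coefficients. Let the $f_k$ in \eqref{d4} be independent of
$N$, with $f_d\ne0$. Let $J$ be the set of those $k$ for which $f_k$ is not a rational
linear combination of $f_{k+1},\dots,f_d$. In particular $d\in J$. The numbers $f_k$,
$k\in J$, are linearly independent over the rationals. Expressing the other
coefficients through them gives
\begin{equation}
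\cE_N(j)=\sum_{k\in J}f_kP_k(j),
\label{d7}
\end{equation}
where $P_k$ is a rational polynomial of degree $k$. Put
\begin{equation}
\nu=\sum_{k\in J,\;k<d}\big(k+\tfrac12\big).
\label{d8}
\end{equation}
The argument leading to \eqref{d5}, applied to integer multiples of the sums
$\sum_jP_k(j)\delta_j$, gives $\cD\ge cN^{-\nu}/\Delta$.

In the other direction, suppose that $\Lambda$ is bounded along a subsequence. By
\eqref{c6} and \eqref{c5} there are integers $l_k$ and a number $t$ with
\[
cN^{-d}\le t\le C/\Delta,\qquad |tf_k-l_k|\le CN^{-k-1/2}\quad(0\le k\le d).
\]
The lower bound on $t$ excludes $l_d=0$. With $q=|l_d|$ we obtain
\begin{equation}
1\le q\le C/\Delta,\qquad \dz{qf_k/f_d}\le CN^{-k-1/2}\quad(k<d).
\label{d9}
\end{equation}
Schmidt's theorem \cite{Sc70} states that if $1,x_1,\dots,x_r$ are real algebraic numbers,
linearly independent over the rationals, then for each $\xi>0$ there is $c_\xi>0$ with
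$q^{1+\xi}\prod_i\dz{qx_i}\ge c_\xi$ for all integers $q\ge1$. If the $f_k$ are algebraic,
we apply it to the ratios $f_k/f_d$ with $k\in J\setminus\{d\}$. Then \eqref{d9} forces
$\Delta\le CN^{-\nu/(1+\xi)}$. This conclusion is also true, trivially, if $J=\{d\}$. Thus,
\emph{for algebraic coefficients the Gaussian law fails if $\Delta=O(N^{-\nu})$, and holds
if $\Delta\ge N^{-\nu'}$ for some fixed $\nu'<\nu$.}

As an example, the FI chain has $(f_0,f_1,f_2)=(0,\alpha,2)$. For integer $q$ we have
$S(qa)\le N^3\dz{q\alpha}^2$. Together with \eqref{d9}, this shows that for every
$\alpha>0$ its Gaussian law holds at resolution $\Delta$ if and only if
\begin{equation}
\min_{q=1,2,\dots}\big(q\Delta+N^{3/2}\dz{q\alpha}\big)\longrightarrow\infty .
\label{d10}
\end{equation}
For rational $\alpha$ this means $\Delta\to\infty$. For a quadratic irrational we have
$\dz{q\alpha}\ge c/q$ and $\nu=3/2$, so the exact condition is $N^{3/2}\Delta\to\infty$. In
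both cases $\sigma\asymp N^{5/2}$.

\section{Number of distinct levels for polynomial type dispersion relations}

The barrier \eqref{d5} comes from the discreteness of the vector $Q$. In this section we
count the paths with given $Q$, and deduce the asymptotic number $\ell_N$ of distinct
levels. The degree $d$ is fixed, and the real coefficients $f_k$ may depend on $N$ in any
way. The Fourier method used for the first step is standard. It has been applied to
binary sequences with vanishing moments in Ref.~\cite{FL99}.

Put $B(j)=\big(\binom j0,\dots,\binom jd\big)$, and introduce the zonotope and the lattice
\begin{equation}
\Omega=\Big\{\sum_jx_jB(j):0\le x_j\le1-\frac1m\Big\},\qquad
\cR=\{n\in\ZZ^{d+1}:f\cdot n=0\}.
\label{e1}
\end{equation}
Let $o$ be the centre of $\Omega$, and $\Omega_\tau=o+\tau(\Omega-o)$. The support
function of $\Omega-o$ in the direction $v$ is $\frac{m-1}{2m}\sum_j|v\cdot B(j)|$. By
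\eqref{c5} it follows that
\begin{equation}
\{y\in\RR^{d+1}:|y_k|\le cN^{k+1}\text{ for all }k\}\subset\Omega-o .
\label{e2}
\end{equation}
Fix a small $\xi>0$. By \eqref{b3}, $Q$ differs from a point of $\Omega$ by $O(N^k)$ in
its $k$-th component. Hence every value of $Q$ lies in $\Omega_{1+\xi}$.

Conversely, let $n$ be an integer point of $\Omega_{1-\xi}$. Then $n=\sum_jx_jB(j)$, with
each $x_j$ at distance at least $\xi/4$ from both $0$ and $1-1/m$. For $v\in\RR^{d+1}$ put
$h_j=v\cdot B(j)$. Keeping only the largest term in the sum \eqref{b6}, we find
\[
\sum_j\psi(h_j)-v\cdot n=\sum_j\big[\psi(h_j)-x_jh_j\big]
\ge\frac\xi4\sum_j|h_j|-N\ln m .
\]
The left side is strictly convex in $v$ and vanishes at $v=0$. It therefore has a unique
minimum, at which $\sum_j|h_j|\le CN$. By \eqref{c5} this $h$ satisfies \eqref{b7}, with
$K$ depending on $\xi$. It also satisfies $\sum_j\psi'(h_j)B(j)=n$.

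By Fourier inversion, $\PP_h(Q=n)=\int\Phi_h(\theta)e^{-2\pi iw\cdot n}dw$, where
$\theta_j=w\cdot B(j)$. We integrate over the Voronoi cell of $\ZZ^{d+1}$ for the norm
$\|\theta\|$. This cell has unit volume. It contains the ball $\|\theta\|\le N^{1/8}$,
because nonzero elements of $\cL$ have norm at least $\frac12\sqrt N$. On the cell,
\eqref{c6} gives $S(\theta)\ge\min(c_0\sqrt N,\|\theta\|^2)$. By \eqref{b10}, the part
outside the ball contributes $O(e^{-cN^{1/4}})$. Inside the ball, \eqref{c5} and
\eqref{b11} show that the integrand is
\[
e^{-2\pi^2w\cdot Hw}\big[1+O\big((1+\|\theta\|^3)N^{-1/2}\big)\big],\qquad
H=\sum_j\psi''(h_j)B(j)B(j)^T .
\]
Here $w\cdot Hw\asymp\|\theta\|^2$ and $\det H\asymp N^{(d+1)^2}$. We perform the Gaussian
integral, multiply by $m^NZ(h)e^{-v\cdot n}$ and use \eqref{b9}. The result is
\begin{equation}
\#\{\vec s:Q=n\}=\frac{m^N\,b(h_1)\,b(h_{N-1})}{\sqrt{\det(2\pi H)}}\,
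e^{\sum_j\psi(h_j)-v\cdot n}\big[1+O(N^{-1/2})\big],
\label{e3}
\end{equation}
uniformly in $n\in\Omega_{1-\xi}\cap\ZZ^{d+1}$. When the $f_k$ are rationally independent,
this is the degeneracy of the level $f\cdot n$. In all cases it shows that every integer
point of $\Omega_{1-\xi}$ is a value of $Q$.

Two values of $Q$ give the same energy exactly when they differ by an element of $\cR$.
For $Y\subset\RR^{d+1}$, let $\vol(Y/\cR)$ be the volume of the image of $Y$ in
$\RR^{d+1}/\cR$. Then $\ell_N=\vol(Y/\cR)$, where $Y$ is the union of the cubes
$Q+[0,1)^{d+1}$. By the preceding results and \eqref{e2},
$\Omega_{1-2\xi}\subset Y\subset\Omega_{1+2\xi}$.

To remove $\xi$ uniformly in $\cR$, we use a standard argument of convex geometry. Let
$|\cdot|$ be the norm with unit ball $\Omega-o$. In each coset of $\cR$ select the point of
least norm, breaking ties lexicographically. Let $U$ be the set of selected points. For
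$x\in U$, $n\in\cR$ and $0\le\tau\le1$,
\[
|\tau x-n|\ge|x-n|-(1-\tau)|x|\ge|\tau x| .
\]
Equality throughout forces $|x-n|=|x|$, and the tie is then broken in the same way for
$\tau x$ as for $x$. So $U$ is star-shaped about the origin. Since
$\vol(\Omega_\tau/\cR)=\vol(U\cap\tau(\Omega-o))$, the function
$\tau^{-d-1}\vol(\Omega_\tau/\cR)$ is non-increasing. Thus $\ell_N/\vol(\Omega/\cR)$ lies
between $(1-2\xi)^{d+1}$ and $(1+2\xi)^{d+1}$. We conclude that, \emph{uniformly in the
real coefficients,}
\begin{equation}
\ell_N\sim\vol(\Omega/\cR).
\label{e4}
\end{equation}

This becomes fully explicit when the $f_k$ do not depend on $N$. The integer valued
polynomials in the span of the $P_k$ of \eqref{d7} form a primitive sublattice of $\cL$.
It has a basis $L_k$, $k\in J$, in which $L_k$ has leading term $\omega_kj^k$ with
$\omega_k>0$. Complete it to a basis of $\cL$, and let $r=|J|$. In the corresponding
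unimodular coordinates on $\ZZ^{d+1}$ we have $\cR=\{0\}\times\ZZ^{d+1-r}$. By \eqref{e2}, a
fundamental cell of $\cR$ fits into $\xi(\Omega-o)$ for large $N$. Therefore
$\vol(\Omega/\cR)$ lies between the volumes of the projections of $\Omega_{1-\xi}$ and
$\Omega$ to the first $r$ coordinates. The volume of a zonotope is the sum of the moduli
of the maximal minors of its generators \cite{Sh74}, so
\[
\ell_N\sim\Big(1-\frac1m\Big)^r\sum_{j_1<\dots<j_r}\big|\det\big(L_k(j_i)\big)\big| .
\]
To leading order this is a Riemann sum. For $0<x_1<\dots<x_r<1$ the determinant
$\det(x_i^k)$, with $k\in J$ in increasing order, is positive. By de Bruijn's formula
\cite{dB55}, its integral over this simplex is
$\prod_k(k+1)^{-1}\prod_{k<k'}(k'-k)/(k+k'+2)$. Consequently
\begin{equation}
\ell_N\sim\prod_{k\in J}\frac{(m-1)\,\omega_kN^{k+1}}{m\,(k+1)}
\prod_{\substack{k,k'\in J\\ k<k'}}\frac{k'-k}{k+k'+2}.
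\label{e5}
\end{equation}
This supplies the exact exponent and constant for the polynomial growth found in
Ref.~\cite{FG15}. For instance, the FI chain with irrational $\alpha$ has $J=\{1,2\}$,
$\omega_1=1$ and $\omega_2=1/2$, so that $\ell_N\sim(1-1/m)^2N^5/60$.

\section{Rate of convergence and comparison with earlier numerical results}

We finally return to the quantity studied numerically in Ref.~\cite{BB12}. Let $F(x)$ be
the fraction of paths with $E\le\mu+\sigma x$, and let $F_G(x)$ be the standard Gaussian
distribution function. Assume that $g_N\to g$ uniformly, with $g$ not constant. Our aim
is to show that, uniformly in $x$,
\begin{equation}
F(x)=F_G(x)+\kappa_N\,(x^3-3x)\frac{e^{-x^2/2}}{\sqrt{2\pi}}+O(N^{-3/2}),
\label{f1}
\end{equation}
where
\begin{equation}
\kappa_N=\frac{m^2+1}{20(m^2-1)}\,\frac{\sum_ja_j^4}{\|a\|^4},\qquad
N\kappa_N\to\kappa=\frac{m^2+1}{20(m^2-1)}\,\frac{\int_0^1g^4}{\big(\int_0^1g^2\big)^2}.
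\label{f2}
\end{equation}

Let $\hat F(y)=\int e^{iyx}dF(x)$. The sum of the two main terms in \eqref{f1} has a
bounded derivative, and its Fourier-Stieltjes transform is $e^{-y^2/2}(1-\kappa_Ny^4)$. By
Esseen's smoothing inequality \cite[Sec.~XVI.3]{Fe71}, the remainder in \eqref{f1} is at
most
\begin{equation}
C\int_{-y_0}^{y_0}\big|\hat F(y)-e^{-y^2/2}(1-\kappa_Ny^4)\big|\frac{dy}{|y|}+\frac C{y_0}
\label{f3}
\end{equation}
for any $y_0>0$. For $|y|\le N^{1/8}$ we apply \eqref{b9} with $z_j=iya_j/\sigma$ and
$\eta=O(|y|N^{-3/2})$. By \eqref{b1} and \eqref{b6}, the phase $e^{-iy\mu/\sigma}$ cancels
exactly, leaving
\[
\hat F(y)=\big[b(z_1)b(z_{N-1})+O(|y|N^{-3/2}+\rho^N)\big]\prod_jb(z_j).
\]
We insert the expansion
\[
\ln b(ix)=-\frac{1-m^{-2}}{24}x^2-\frac{1-m^{-4}}{2880}x^4+O(x^6).
\]
The two boundary factors account for the terms $a_1^2+a_{N-1}^2$ in \eqref{b1}. The
quadratic terms therefore add up to $-\frac12y^2(1+O(N^{-2}))$, and the quartic terms to
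$-\kappa_Ny^4(1+O(N^{-1}))$. Hence
\[
\hat F(y)=e^{-y^2/2}\big[1-\kappa_Ny^4+O\big((|y|+y^8)N^{-3/2}+\rho^N\big)\big].
\]
For $|y|\le N^{-2}$ we use instead that both transforms are $1+O(y^2)$. Thus the range
$|y|\le N^{1/8}$ contributes $O(N^{-3/2})$ to \eqref{f3}. By \eqref{b10},
$|\hat F(y)|\le Ce^{-cy^2}$ for $|y|\le\pi\sigma/\ep$. By \eqref{b10} and \eqref{d1} with
$k=1$, $|\hat F(y)|\le Ce^{-cN}$ from there up to $y_0=cN^{3/2}$. This proves \eqref{f1}.
The order of the remainder cannot be improved in general, since for the PF chain the
energies are integers and $F$ has jumps of size at least $c/\sigma\asymp N^{-3/2}$.

The correction in \eqref{f1} is largest in modulus at $x^2=3-\sqrt6$. Therefore
\begin{equation}
\lim_{N\to\infty}N\sup_x|F(x)-F_G(x)|
=\kappa\,\sqrt{\frac{3(3-\sqrt6)}\pi}\;e^{-(3-\sqrt6)/2}>0 .
\label{f4}
\end{equation}
This covers every polynomial of Ref.~\cite{BB12} for which $g_\chi$ is not constant. If
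$g_\chi$ is constant, we can still take $y_0=\pi\sigma/\ep$ in \eqref{f3}, which gives
$\sup|F-F_G|\le CN^{-1/2}$. On the other hand $a_j/\ep=\pm1+O(1/N)$ in this case. The
choice $t=1/\ep$ then shows that $\Lambda\le2$ for $\Delta=\ep$, and \eqref{c4} gives
$\sup|F-F_G|\ge cN^{-1/2}$. Thus \emph{the rate of convergence is of exact order $1/N$ if
$g_\chi$ is not constant, and of exact order $N^{-1/2}$ otherwise.}

Eq.~\eqref{f1} also determines the mean square error (MSE), which we define as the average
of $(F-F_G)^2$ over the energy interval $[E_-,E_+]$. By \eqref{b9} with $z=\pm a/\sigma$,
the average of $e^{\pm(E-\mu)/\sigma}$ over all paths is bounded. So
$|F(x)-F_G(x)|\le Ce^{-|x|}$, and the region $|x|>2\ln N$ is negligible. On the rest we use
\eqref{f1}. With \eqref{b1} and \eqref{b4} this gives
\begin{equation}
{\rm MSE}\sim\frac{15\,\kappa^2}{16\sqrt\pi}\,\sqrt{\frac{m+1}{12(m-1)}}\;
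\frac{\big(\int_0^1g^2\big)^{1/2}}{\int_0^1|g|}\;N^{-5/2}.
\label{f5}
\end{equation}

The main example of Ref.~\cite{BB12} has $m=2$ and $\cE_N(j)=j+Nj-j^2$. Here
$g\propto x(1-x)$ and $\kappa=5/42$, so the right side of \eqref{f5} is about
$4.11\times10^{-3}N^{-5/2}$. Table~1 compares this formula with the published values. The
sampling used for those values is not fully specified, so the comparison is only
indicative, but the differences are below three percent.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $N=40$ & $N=50$ & $N=60$ & $N=70$\\
\hline
Eq.~\eqref{f5} & $4.06$ & $2.32$ & $1.47$ & $1.00$\\
\hline
Quoted from Table 1 of Ref.~\cite{BB12} & $4.10$ & $2.29$ & $1.44$ & $0.981$\\
\hline
\end{tabular}
\caption{MSE in units of $10^{-7}$ for $m=2$ and $\cE_N(j)=j+Nj-j^2$.}
\end{table}

\section{Concluding remarks}

We have found a necessary and sufficient condition for the Gaussian law to hold at a
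prescribed resolution, for all $su(m)$ vertex models with smooth dispersion relations and
for the associated Yangian invariant spin chains. The condition is the divergence of the
quantity \eqref{a3}, and it is the same throughout the bulk of the spectrum. For
polynomials of total degree $\chi$ it replaces the scale $N^{\chi+1/2}$ of Ref.~\cite{BB12}
by the scale in \eqref{d3} for all coefficients, and by the optimal scale $N^{-\chi^2/2}$
for random ones. The same estimates give the number of distinct levels, Eqs.~\eqref{e4} and
\eqref{e5}, and the exact rate of convergence.

These results bear on the suggestion in Ref.~\cite{BB12} that the Gaussian law originates
in the Yangian symmetry. All the models considered here share the same multiplet structure,
and all obey the Gaussian law in windows much wider than $\ep$. How far the law extends
below this scale is decided by the dispersion relation, and for polynomials by the
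arithmetic of its coefficients.

Several questions are left open. For non-polynomial profiles we have shown that the law
holds at every polynomial resolution, but we have not found the scale at which it fails.
Our estimates do not reach the edges of the spectrum, where $|\beta|\ep$ is unbounded. They
also rely on the identity \eqref{b2}, so the supersymmetric models would need a different
treatment of the transfer matrix. Finally, Sec.~5 describes the bulk levels as values of a
linear form on the integer points of a convex body. This may be a useful starting point
for the study of level spacings for general polynomial dispersion relations.

\end{document}
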